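# Periodic solutions with and without blowups in the noisy leaky integrate-and-fire network

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard mean-field model of excitatory leaky integrate-and-fire neurons has additive noise, no delay and no refractory period. Its solutions can blow up, and they can be continued past blowups as physical solutions. Whether this model can sustain synchrony or oscillations for all time has remained open. We show that it can, in two ways. First, for every coupling below the reset-to-threshold distance, every suprathreshold drive and small noise, there is a periodic physical solution in which nearly all neurons fire simultaneously once per period. Such blowups also recur forever in every physical solution started near a suitable Gaussian law. Second, for every noise level and every drive above the midpoint of reset and threshold, there are nonconstant periodic classical solutions along a sequence of couplings whose asymptotics we determine. The first result adapts the time change used by Sadun and Taillefumier for Poissonian networks, with a noiseless test neuron as the clock. The second is a bifurcation result in the regime where this clock runs fast.

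## 1. Introduction

### 1.1. Background

We study the mean-field limit of a network of noisy leaky integrate-and-fire neurons with instantaneous excitation. With the reset at $0$ and the threshold at $1$, the potential of a typical neuron solves

$$X_t=X_0+\int_0^t(\mu-X_s)\,ds+\alpha F(t)+\varepsilon W_t-M_t,\qquad F(t)=\mathbb E[M_t].\tag{1.1}$$

Here $\mu$ is the external drive, $\alpha\in(0,1)$ is the coupling, $W$ is a Brownian motion independent of $X_0<1$, and $M$ counts the spikes. A jump of $F$ is a blowup in which a positive fraction of the network fires at once. Delarue, Inglis, Rubenthaler and Tanré [12] identified the jumps that arise from finite networks.

**Definition 1.1** ([12]). A *physical solution* is a càdlàg adapted pair $(X,M)$ satisfying (1.1), with $M_0=0$ and $F$ finite, such that $M$ jumps by one exactly when $X_{t-}+\alpha\Delta F(t)\ge1$, and

$$\Delta F(t)=\inf\{z\ge0:\ \mathbb P(X_{t-}+\alpha z\ge1)<z\}.\tag{1.2}$$

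Rescaling time gives the unit noise used in [12]. It is proved there that physical solutions exist globally when $X_0$ has all moments and is bounded away from the threshold.

When $F$ has a continuous derivative $f$, the density of $X_t$ solves the nonlinear noisy leaky integrate-and-fire (NNLIF) equation [3, 5]. With $a=\varepsilon^2/2$ and $x<1$, it reads

$$\partial_tp+\partial_x\big[(\mu-x+\alpha f)p\big]-a\,\partial_x^2p=f\delta_0,\qquad p(t,1)=0,\qquad f(t)=-a\,\partial_xp(t,1).\tag{1.3}$$

In the notation of [5], $V_R=-\mu$, $V_F=1-\mu$ and $b=\alpha$. A *classical solution* is a probability density solving (1.3) that is continuous, $C^1$ in $t$, and $C^2$ in $x$ on each side of $0$.

### 1.2. Motivation

The rigorous results on this model mostly concern relaxation or the occurrence of a first blowup. Concentrated initial data blow up [5], and all solutions of (1.3) do so for large enough coupling [19]. For weak coupling there are global classical solutions [11], and there is relaxation to equilibrium [9]. A criterion for the linear stability of equilibria is given in [4]. For inhibitory coupling of any strength, global relaxation was obtained very recently in [2].

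These results leave a basic question open: *can the network synchronize infinitely often, and does it have periodic solutions?* The long-time behavior of synchronization events is singled out as a fundamental question in the introduction of [12]. To our knowledge, no solution of (1.1) with blowups at arbitrarily large times has been constructed, and no nonconstant periodic solution of (1.1) or (1.3) is known.

Earlier work on oscillations either changes the model or is not rigorous:

- Noiseless networks synchronize [16], and their mean-field limit is studied up to blowup in [8].
- Hopf bifurcations are proved in [10] for neurons that fire at a potential-dependent rate.
- Inhibitory networks with delay are analyzed asymptotically in [15, 18].
- Oscillatory instabilities and repeated synchronous events are studied formally or numerically in [1, 3, 6, 13, 17].

The closest result is that of Sadun and Taillefumier [20], which builds on [22]. They obtain infinitely many blowups, and periodic solutions, at strong coupling in a Poissonian model. That model has no leak, and its noise variance is proportional to the input. It was introduced because blowups in (1.1) are hard to analyze.

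### 1.3. Time-change approach

The idea of [20, 22] is to measure time by the cumulative input. A blowup then becomes an interval of regular dynamics during which the original time stands still. The original time is recovered as a running maximum, and one shows by induction that each large blowup prepares the next. A related dilation of time appears in [14].

With a leak, the drift depends on the neuron, so there is no common cumulative input. We use instead the distance $\sigma$ travelled by one *noiseless test neuron* that receives the network input. Write $\{\sigma\}$ for the fractional part of $\sigma$, $\Psi(\sigma)$ for the original time, and $G(\sigma)$ for the mean number of spikes. The jump rule (1.2) then takes the form

$$(\mu-\{\sigma\})\,d\Psi(\sigma)=d\Big[\sup_{s\le\sigma}\big(s-\alpha G(s)\big)\Big].\tag{1.4}$$

This clock has three advantages. Every cycle has length one, whatever the period. The input cancels from the distance between a neuron and the test neuron. Finally, (1.4) is stable under weak convergence of $dG$, so we never need uniqueness of physical solutions.

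### 1.4. Results

In [20], the neurons of a blowup are all reset to one point. In (1.1) they keep their overshoot, so a blowup does not compress the population. Synchrony persists by the following mechanism, in which $\ell=\varepsilon\sqrt{\log(1/\varepsilon)}$.

(i) The leak holds most neurons in a Gaussian cluster of width $\varepsilon$ around the test neuron.

(ii) The front of the cluster ignites a blowup when the test neuron is about $\ell$ below threshold. The rest of the cluster crosses while time is frozen, and so keeps its shape.

(iii) Neurons that fire too early are pushed out of the cluster. This has probability at most $\varepsilon^{1+c}$ per cycle, for some $c>0$. The exponent must exceed one, since otherwise the lost neurons could form a cluster of their own.

(iv) A lost neuron has a probability $\varepsilon^{o(1)}$ of being recaptured within $\log^2(1/\varepsilon)$ cycles.

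**Theorem 1.2.** *Let $\mu>1$, $\alpha\in(0,1)$, $x_0\in(0,1)$, and $T_*=\log\frac{\mu-\alpha}{\mu-1}$. There are $C,\varepsilon_0>0$ such that the following hold for $0<\varepsilon<\varepsilon_0$.*

1. *Suppose that $X_0\in[0,1)$ and that its law is within total variation distance $\varepsilon^2$ of $\mathcal N(x_0,\varepsilon^2/2)$. Then every physical solution has blowup times $t_1<t_2<\cdots$ such that, for all $k\ge1$,*
$$\Delta F(t_k)\ge1-C\sqrt\varepsilon,\qquad|t_{k+1}-t_k-T_*|\le C\sqrt\varepsilon.$$
2. *There is a physical solution for which the law of $X_t$ and the measure $dF$ are $T$-periodic, with $|T-T_*|\le C\sqrt\varepsilon$. In each period, $F$ has a jump of size at least $1-C\sqrt\varepsilon$.*

Our second result needs no smallness of the noise. When $\alpha$ is close to $1$ and the firing rate is high, the dynamics in the clock $\sigma$ is a small perturbation of a rigid rotation. For $\mu>1/2$, the leak amplifies the $n$-th harmonic of the rotation at a rate of order $n^{-2}$, while the noise damps it at a rate of order $(1-\alpha)n^2$. An oscillation appears whenever the two effects balance.

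**Theorem 1.3.** *Let $a>0$ and $\mu>1/2$. For every large integer $n$, there is a coupling $\alpha_n\in(0,1)$ for which (1.3) has a periodic classical solution with a positive, nonconstant firing rate. As $n\to\infty$,*

$$1-\alpha_n\sim\frac{(\mu-1/2)^2}{a^3(2\pi n)^4},$$

*and the integral of the firing rate over a minimal period is asymptotic to $1/n$.*

In the notation of [5], the hypothesis is $V_R+V_F<0$. When $\mu\ge1$, the limit $\alpha_n\to1$ is extremal. Indeed, for $\alpha\ge1$ the mean potential $\bar x$ satisfies $\bar x'=\mu-\bar x+(\alpha-1)f>0$, which rules out periodic classical solutions; compare [7].

We do not prove that these periodic solutions are unique or attracting, and we make no claim for $\mu\le1/2$.

### 1.5. Structure

Section 2 reformulates physical solutions in the clock of the test neuron. Section 3 proves Theorem 1.2, and Section 4 proves Theorem 1.3. Two technical lemmas are deferred to Appendices A and B.

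## 2. Unfolding physical solutions by a change of time

This section first defines the linear dynamics attached to a given clock. It then characterizes the clocks that come from physical solutions. Here and in Section 3, we assume $\mu>1$.

### 2.1. The linear dynamics attached to a clock

A *clock* is a deterministic Lipschitz function $\Psi$ on $[x_0,\infty)$ with $\Psi(x_0)=0$ and $0\le\Psi'(\sigma)\le1/(\mu-\{\sigma\})$. Set

$$A(\sigma)=x_0+\int_{x_0}^\sigma(\mu-\{s\})\,d\Psi(s),\qquad E(\sigma)=\sigma-A(\sigma).$$

Both functions are nondecreasing and $1$-Lipschitz. The function $E$ is the excitation delivered so far. The time-changed neuron solves

$$dY=(\mu-Y)\,d\Psi+dE+\varepsilon\,dW_\Psi-dN=d\sigma-(Y-\{\sigma\})\,d\Psi+\varepsilon\,dW_\Psi-dN,\tag{2.1}$$

where $N$ counts the times at which $Y$ reaches $1$ and is reset to $0$. The forcing is continuous, so (2.1) is solved path by path. The *flux* is $G(\sigma)=\mathbb E[N_\sigma]$.

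Write $y_-=\max(-y,0)$. Let $\mathcal P$ be the set of laws on $(-\infty,1]$ under which $y_-^4$ has mean at most $3\varepsilon^4$. It is convex and weakly compact. A neuron started at $1$ is reset at once.

**Lemma 2.1.** *If the initial law is in $\mathcal P$, so is the law of each $Y_\sigma$. Moreover, for $\sigma\le\sigma'\le\sigma+2$, we have $N_{\sigma'}-N_\sigma\le C+\Xi$, where $\Xi\ge0$, $\|\Xi\|_{L^2}\le C\varepsilon$, and $C$ depends only on $\mu$.*

*Proof.* Neither the resets nor $dE$ increase $Y_-$. By Itô's formula, $v=\mathbb E[Y_-^4]$ satisfies $dv\le(-4v+6\varepsilon^2\sqrt v)\,d\Psi$. This preserves the bound $v\le3\varepsilon^4$. For the second claim, integrate (2.1) and take

$$\Xi=(Y_{\sigma'})_-+\int_\sigma^{\sigma'}Y_-\,d\Psi+\varepsilon\,|W_{\Psi(\sigma')}-W_{\Psi(\sigma)}|.\qquad\square$$

### 2.2. The fixed-point problem

We use the following criterion [12, Proposition 2.7]. Suppose that a pair satisfies Definition 1.1 except possibly (1.2), and that at each jump time

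$$\mathbb P(X_{t-}+\alpha z\ge1)\ge z\qquad\text{for }0\le z\le\Delta F(t).\tag{2.2}$$

Then the pair is a physical solution. The proof in [12] is local in time and does not use the standing assumption made there on the support of $X_0$.

**Proposition 2.2.** *(a) For each physical solution and each $x_0\in[0,1)$, there is a clock $\Psi$ with right-continuous inverse $\Phi$ such that $X_t=Y_{\Phi(t)}$, $\Delta\Phi=\alpha\Delta F$, and*

$$A(\sigma)=\sup_{x_0\le s\le\sigma}\big(s-\alpha G(s)\big).\tag{2.3}$$

*(b) Conversely, let $\Psi$ be an unbounded clock that is positive on $(x_0,\infty)$ and has no interval of constancy of length one. If its flux is continuous and satisfies (2.3), then $(Y_\Phi,N_\Phi)$ is a physical solution, and $\Delta\Phi=\alpha\Delta F$.*

*Proof.* (a) Define the test neuron by

$$\Phi(t)=x_0+\int_0^t(\mu-\{\Phi(s)\})\,ds+\alpha F(t).$$

This equation is linear between the successive crossings of integers, and $\Phi$ is strictly increasing because $\mu>1$. Let $\Psi$ be its continuous inverse. Then $E(\Phi(t))=\alpha F(t)$, and $E$ has slope one on each gap $[\Phi(t-),\Phi(t)]$. So $E$ is nondecreasing, and $\Psi$ is a clock.

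A gap has length $\alpha\Delta F(t)<1$, and $Y$ moves at unit speed on it. Hence $Y_\Phi$ satisfies (1.1) with the spiking rule of Definition 1.1. Given $F$ and $W$, these determine the path, so $Y_\Phi=X$ and $G\circ\Phi=F$.

Thus $\alpha G=E$ on the range of $\Phi$. On a gap we have

$$G(\Phi(t-)+\alpha z)=F(t-)+\mathbb P(X_{t-}+\alpha z\ge1),\tag{2.4}$$

so (1.2) gives $\alpha G\ge E$ there. In other words, $s-\alpha G(s)\le A(s)$ everywhere, with equality on the range of $\Phi$. Since $A$ is continuous, nondecreasing and constant on gaps, (2.3) follows.

(b) By (2.3), $\alpha G\ge E$. The function $A$ increases immediately to the right of $\Phi(t)$. By continuity of $G$, equality therefore holds at $\Phi(t)$, and hence also at $\Phi(t-)$. With $F=G\circ\Phi$, equation (2.1) becomes (1.1) with the required spiking rule. Finally, (2.4) and $\alpha G\ge E$ give (2.2). $\square$

## 3. Global solutions with recurrent blowups

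This section proves Theorem 1.2. We first show that a concentrated flux freezes the clock at the right place. Next we show that such a clock retains the neurons of the cluster and recaptures the others. We then close the loop, by induction for the initial value problem and by a fixed-point theorem for periodic solutions.

### 3.1. Synchronous fluxes and admissible clocks

Set

$$q=e^{-T_*}=\frac{\mu-1}{\mu-\alpha},\qquad K=1+\frac4{\mu-1},\qquad K'=K+3+\frac{K+4}{\mu-1}.$$

Fix $\delta,\gamma\in(0,1)$, and then $\eta>0$, so small that

$$q(\alpha+2\delta)<\alpha-2\delta,\qquad\frac{2(1-\gamma)^2}{1+\sqrt q}>1+\gamma,\tag{3.1}$$

$$(K+2)\eta\le\gamma,\qquad K'\eta\le\tfrac12,\qquad q(1+K'\eta)<1-3\eta.\tag{3.2}$$

With $L=\log(1/\varepsilon)$, define

$$m=\varepsilon L^{1/4},\qquad\ell=\varepsilon L^{1/2},\qquad r=\varepsilon L,\qquad J=2\lceil L^2\rceil,$$

$$\ell_-=(1-2\eta)\ell,\qquad\ell_+=(1+(K+2)\eta)\ell.$$

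Thus $\varepsilon\ll m\ll\ell\ll r\ll\min(\sqrt\varepsilon,\varepsilon^{1-\eta})$. All statements in this section are for small $\varepsilon$, and all error terms are uniform over clocks and cycles.

Let $x^\circ=\alpha+\sqrt\varepsilon$, $c_0=x_0$, and $c_k=k+x^\circ$ for $k\ge1$. *Cycle $k$* is the interval $(c_{k-1},c_k]$. During this cycle the test neuron fires once, at $\sigma=k$. The duration of the cycle in the original time is $T_k=\Psi(c_k)-\Psi(c_{k-1})$.

**Definition 3.1.** A flux $G$ is *synchronous* on cycle $k$ if:

- (S1) the part of the cycle outside $[k-\ell_+,k+r]$ has $dG$-measure at most $m$;
- (S2) the interval $[k-\ell_+,k-\ell_-]$ has $dG$-measure at least $\varepsilon^{1-\eta}$;
- (S3) the whole cycle has $dG$-measure in $[1-m,1+m]$.

A clock is *admissible* on cycle $k$ if:

- (A1) $\Psi$ is constant on the *frozen interval* $[k-\ell_-,\,k+\alpha-\sqrt\varepsilon]$;
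- (A2) $E(k-\ell_+)-E(c_{k-1})\le2m$.

Since $d\Psi=(d\sigma-dE)/(\mu-\{\sigma\})$, an admissible cycle satisfies

$$\Psi(c_k)-\Psi(k-\ell_+)=O(\sqrt\varepsilon),\qquad\text{and}\qquad T_k=T_*+O(\sqrt\varepsilon)\ \text{ if }k\ge2.\tag{3.3}$$

**Proposition 3.2.** *Suppose that $A$ and $G$ are related by (2.3), and that $G$ is synchronous on cycles $1,\dots,k$. Then the clock is admissible on cycle $k$. The same holds if $x_0=x^\circ$, $dG$ is $1$-periodic on $\mathbb R$, and the supremum in (2.3) is taken over all $s\le\sigma$.*

In the periodic case, $A$ and $G$ matter only up to additive constants.

*Proof.* Consider the excitation that has been emitted but not yet delivered:

$$R(\sigma)=\alpha G(\sigma)-E(\sigma)=\sup_{s\le\sigma}\big[\alpha(G(\sigma)-G(s))-(\sigma-s)\big]\ge0.$$

(i) Let $s\uparrow k-\ell_+$ in the supremum. On $[k-\ell_-,k+r]$, (S2) gives $R\ge\alpha\varepsilon^{1-\eta}-r-\ell_+>0$. On $[k+r,k+\alpha-\sqrt\varepsilon]$, (S1) and (S3) give

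$$R\ge\alpha(1-2m)-(\alpha-\sqrt\varepsilon+\ell_+)>0.$$

So the running maximum $A$ is constant on the frozen interval, which is (A1).

(ii) Take $\sigma=c_j$, where $G$ is synchronous on cycle $j$. For $s\ge j+r$, the bracket is at most $m$. For $s\in[c_{j-1},j+r]$, it is at most $\alpha(1+m)-(x^\circ-r)<0$. In particular, each complete cycle contributes a negative amount. It follows that $R(c_{k-1})\le m$. Since $E=\alpha G-R$ is continuous and $R\ge0$, (S1) now gives (A2). $\square$

### 3.2. Cohesion of the cluster

Let $O$ solve $dO_t=-O_t\,dt+\varepsilon\,dW_t$, with $O_0\sim\mathcal N(0,\varepsilon^2/2)$ and $(Y_{c_0},O_0)$ independent of $W$. We abbreviate $O_{\Psi(\sigma)}$ to $O(\sigma)$. The noise is called *typical* on an interval $I$ of original time if:

- (N1) $|O_t|\le(1+\eta)\ell$ for all $t\in I$;
- (N2) there are no $s,t\in I$ with $|t-s|\ge T_*/2$ and $\min(O_s,O_t)\ge(1-\gamma)\ell$.

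**Lemma 3.3.** *On a deterministic interval of length $3J/(\mu-1)$, the noise is typical with probability at least $1-\varepsilon^{1+\eta}$.*

*Proof.* We use the Borell–TIS inequality: the supremum of a continuous centered Gaussian process with variances at most $v$ exceeds its mean by $z$ with probability at most $e^{-z^2/2v}$.

Apply it to $\pm O$ on a unit interval. The mean supremum is $O(\varepsilon)$ and $v=\varepsilon^2/2$. So (N1) fails on that interval with probability at most $\varepsilon^{(1+\eta)^2-o(1)}$.

Apply it next to $O_s+O_t$ on the part of a unit square where $|t-s|\ge T_*/2$. Now $v=\varepsilon^2(1+\sqrt q)$. By (3.1), the level $2(1-\gamma)\ell$ is reached with probability at most $\varepsilon^{1+\gamma}$.

There are $O(J^2)$ intervals and squares, and $\gamma>\eta$. A union bound concludes. $\square$

During cycle $k$, let $n_\sigma=N_\sigma-N_{c_{k-1}}$. Define a continuous function $\zeta$ by

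$$Y_\sigma=1+(\sigma-k)+O(\sigma)+\zeta(\sigma)-n_\sigma.\tag{3.4}$$

By (2.1), both the noise and the input cancel from its equation:

$$d\zeta=\big(-\zeta+n_\sigma-\mathbf 1_{\{\sigma\ge k\}}\big)\,d\Psi.\tag{3.5}$$

We call $n_\sigma-\mathbf 1_{\{\sigma\ge k\}}$ the *source*. For a neuron that fires once in the cycle, the source vanishes except between its spike and that of the test neuron.

Let $\zeta_k=Y_{c_k}-\{c_k\}-O(c_k)$. Then $\zeta$ starts cycle $k$ at $\zeta_{k-1}$, and ends it at $\zeta_k$ if the neuron fires exactly once. We say that the neuron is *locked* at $k$ if $|\zeta_k|\le\eta\ell$, and *near* at $k$ if $-\eta\ell\le\zeta_k\le K\eta\ell$.

**Proposition 3.4.** *(a) Take any clock. Suppose that the neuron is near at $k-1$ and that (N1) holds during cycle $k$. Then it fires exactly once in this cycle, at some $\rho\in[k-\ell_+,k+r]$. If moreover $O(k-\ell_-)\ge(1-\eta)\ell$, then $\rho\le k-\ell_-$.*

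*(b) Suppose that the neuron is locked at $i$, that cycles $i+1,\dots,k$ are admissible, and that the noise is typical on $[\Psi(c_i),\Psi(c_k)]$. Then the neuron is near at each of $i,\dots,k$. It is locked at all but $O(1)$ of these indices.*

*Proof.* (a) Before the first spike and before $\sigma=k$, the source vanishes, so $\zeta\in[-\eta\ell,K\eta\ell]$. By (3.4) and (N1), there is no spike before $k-\ell_+$. If $O(k-\ell_-)\ge(1-\eta)\ell$ and no spike had occurred by $k-\ell_-$, then (3.4) would give $Y\ge1$ there, which is impossible.

Suppose that the neuron has not fired by $\sigma=k$. On $[k,k+r]$, as long as it has not fired, (3.5) gives $\zeta=O(r)$ and

$$\frac{d}{d\sigma}(\sigma+\zeta)\ge1-\frac1\mu-o(1).$$

Since $r\gg\ell$, (3.4) forces a spike by $k+r$.

The source has thus acted on an interval of length $O(r)$. So $\zeta=O(r)$ and $Y\le x^\circ+O(r)<1$ for the rest of the cycle.

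(b) Consider an admissible cycle $j$ at whose start the neuron is near. By (a), (A1) and (3.5),

$$\zeta_j=e^{-T_j}\zeta_{j-1}+u_j,\qquad0\le u_j\le\frac{(j-\ell_--\rho)_+}{\mu-1}.$$

If $u_j>0$, then (3.4) gives $O(\rho)+\zeta(\rho)=j-\rho>\ell_-$. By (3.2), this implies $O(\rho)\ge(1-\gamma)\ell$. By (3.3), spikes in different cycles are more than $T_*/2$ apart in the original time. So (N2) allows $u_j>0$ for at most one $j$.

The neuron stays locked until this exceptional cycle. In that cycle we therefore have $j-\rho\le(1+2\eta)\ell$, and so $u_j\le4\eta\ell/(\mu-1)$. By the choice of $K$, the neuron is near at $j$. From then on $\zeta$ contracts by a factor $q+o(1)$ per cycle, and the neuron is locked again after $O(1)$ cycles. $\square$

### 3.3. Recapture of lost neurons

**Proposition 3.5.** *Let $i\ge1$, and suppose that cycles $i+1,\dots,i+J$ are admissible. Condition on the past up to $c_i$. On the event $\{Y_{c_i}\ge-\delta,\ |O(c_i)|\le1\}$, the neuron is locked at $i+J$ with conditional probability at least $\varepsilon^{\eta/4}$.*

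*Proof.* There are five steps. In (i) we define two events on which the noise is small. In (ii)–(iv) we describe one cycle under such noise. In (v) we show that one of the two events forces recapture.

(i) *Two noise events.* Within cycle $k$, write $t=\Psi(\sigma)-\Psi(c_{k-1})$ and

$$B_k(t)=\varepsilon\int_0^te^s\,dW_{\Psi(c_{k-1})+s},\qquad0\le t\le T_k.$$

These processes are independent of each other and of the past. Let $\kappa$ be a large constant, to be fixed in (v). Let $\mathcal E_\pm$ be the event that

$$\sup_t|B_{i+1}(t)\mp\kappa mt|\le m,\qquad\sup_t|B_k(t)|\le m\quad\text{for }i+2\le k\le i+J.$$

The conditions with $k\ge i+2$ hold with probability at least $1-CJe^{-c\sqrt L}$, which tends to one. By the Cameron–Martin formula and the symmetry of the centered tube, the first condition has probability at least $\frac12e^{-C\kappa^2\sqrt L}$. Hence $\mathbb P(\mathcal E_\pm)\ge\varepsilon^{\eta/4}$.

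From now on we work on one of these events, so that $B_k=O(m)=o(\ell)$. Put $D=\zeta+O$ and $D_k=Y_{c_k}-x^\circ$. By (3.5),

$$d(e^tD)=e^t\big(n_\sigma-\mathbf 1_{\{\sigma\ge k\}}\big)\,dt+dB_k.\tag{3.6}$$

Call the neuron *captured* at $k$ if $-\alpha-2\delta\le D_k\le(1+K'\eta)\ell$. The lower bound holds at $i$, and steps (ii) and (iv) show that it propagates. Call the neuron *early* in cycle $k$ if it fires in $(c_{k-1},k-\ell_+]$.

(ii) *A neuron that is not early in cycle $k$ is captured at $k$.* At $\sigma=k-\ell_+$ we have $D<\ell_+$, because $Y<1$. By (3.1) and (3.3), we also have

$$D\ge-q(\alpha+2\delta)-o(1)\ge-\alpha+2\delta$$

at that point. Up to the end of the frozen interval, the source contributes only on $[k-\ell_+,k-\ell_-]$. Its contribution to $D$ lies between $0$ and $(\ell_+-\ell_-)/(\mu-1)$. So up to the end of the frozen interval,

$$-\alpha+\delta\le D\le\ell_++\frac{\ell_+-\ell_-}{\mu-1}+O(m)\le(1+K'\eta)\ell.$$

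By (3.4), the neuron has fired exactly once by then. The source vanishes afterwards, so the same bounds persist and exclude a second spike.

(iii) *A captured neuron stays captured, and $\zeta$ contracts.* Let the neuron be captured at $k-1$. Before its first spike and before $\sigma=k$, we have $D=e^{-t}(D_{k-1}+B_k)<2\ell$. So it does not fire before $k-2\ell$. From that point on, $e^{-t}\le q+o(1)$, and (3.2) gives $D<\ell_-$.

The neuron therefore does not fire before $k-\ell_-$. By (ii), it is captured at $k$ and its only spike lies in the frozen interval. Hence $\zeta_k=e^{-T_k}\zeta_{k-1}$.

Since $|O(c_k)|\le2$ throughout, a neuron captured by index $i+J/2$ satisfies $|\zeta_{i+J}|\le C(q+o(1))^{J/2}\le\eta\ell$. It is then locked at $i+J$.

(iv) *An early neuron is captured or follows an expanding map.* Suppose that the neuron first fires at $\rho\le k-\ell_+$, and let $t_\rho$ be the corresponding value of $t$. By (A2), on $[\rho,k-\ell_+]$ we have

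$$-o(1)\le Y\le\mu(1-q)+o(1)=1-q\alpha+o(1).$$

By (2.1) and (3.3), on the rest of the cycle the increments of $Y+N$ equal those of $\sigma$ up to $o(1)$. This remaining interval has length $\alpha+o(1)$. Thus $Y_{c_k}\ge-o(1)$. If there is a second spike, then $Y_{c_k}\le\alpha-q\alpha+o(1)$, and the neuron is captured at $k$.

Suppose that there is no second spike. Put $\hat E(\sigma)=\int_{c_{k-1}}^\sigma e^t\,dE$. Solving (2.1) up to $\rho$ and up to $c_k$ gives

$$(\mu-1)e^{t_\rho}=\mu-Y_{c_{k-1}}-\hat E(\rho)-B_k(t_\rho),$$

$$e^{T_k}Y_{c_k}=Y_{c_{k-1}}+\mu(e^{T_k}-1)+\hat E(c_k)+B_k(T_k)-e^{t_\rho}.$$

Eliminating $e^{t_\rho}$, we obtain

$$Y_{c_k}=\frac{\mu e^{-T_k}}{\mu-1}\,Y_{c_{k-1}}+b_k+e^{-T_k}\Big[B_k(T_k)+\frac{B_k(t_\rho)+\hat E(\rho)}{\mu-1}\Big].\tag{3.7}$$

Here $b_k$ depends only on the clock, and $0\le\hat E(\rho)\le Cm$ by (A2). The slope in (3.7) equals $\mu/(\mu-\alpha)+o(1)$, so it exceeds a constant $\vartheta>1$.

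(v) *Conclusion.* By (ii)–(iv), the neuron is locked at $i+J$ unless (3.7) holds in each of the cycles $i+1,\dots,i+J/2$.

Fix the state at $c_i$. Suppose that this exception occurs for one noise path in $\mathcal E_+$ and for one in $\mathcal E_-$. Let $\Delta_k$ be the difference of the two values of $Y_{c_k}$. Then (3.7) gives

$$\Delta_{i+1}\ge(c\kappa-C)m,\qquad|\Delta_k|\ge\vartheta|\Delta_{k-1}|-Cm\quad\text{for }k\ge i+2,$$

with $c,C>0$ independent of $\kappa$. For $\kappa$ large, it follows that $|\Delta_{i+J/2}|\ge m\vartheta^{J/2-1}$. This tends to infinity as $\varepsilon\to0$, whereas both potentials lie in $[-1,1]$.

So at least one of $\mathcal E_+$ and $\mathcal E_-$ forces the neuron to be locked at $i+J$. $\square$

### 3.4. Persistence of blowups

For $n\ge0$, let $H_n$ be the event that the neuron is locked at some index $i\ge0$ with $(n-1)J<i\le nJ$. Let $p_n=1-\mathbb P(H_n)$.

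**Proposition 3.6.** *Consider any clock and any initial law in $\mathcal P$.*

*(a) Let $nJ<k\le(n+1)J$. If $p_n\le\varepsilon^{1+\eta/2}$ and cycles $1,\dots,k-1$ are admissible, then the flux is synchronous on cycle $k$.*

*(b) If cycles $1,\dots,(n+1)J$ are admissible, then*

$$p_{n+1}\le\begin{cases}p_0+\varepsilon^{1+\eta},&n=0,\\[2pt](1-\varepsilon^{\eta/4})\,p_n+2\varepsilon^{1+\eta},&n\ge1.\end{cases}$$

*Proof.* Let $\Omega_n$ be the event that the noise is typical on the interval of length $3J/(\mu-1)$ starting at $\Psi(c_{\max(n-1,0)J})$. This interval extends past $\Psi(c_{(n+1)J})$.

(a) On $H_n\cap\Omega_n$, Proposition 3.4(b) shows that the neuron is near at $k-1$. By Proposition 3.4(a), it fires exactly once in cycle $k$, and does so within $[k-\ell_+,k+r]$.

The complementary event has probability at most $2\varepsilon^{1+\eta/2}$. By Lemma 2.1, it contributes $O(\varepsilon)=o(m)$ to the flux of the cycle. This proves (S1) and (S3).

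The clock is deterministic and $O$ is stationary, so

$$\mathbb P\big(O(k-\ell_-)\ge(1-\eta)\ell\big)=\varepsilon^{(1-\eta)^2+o(1)}\ge2\varepsilon^{1-\eta}.$$

The last assertion of Proposition 3.4(a) then gives (S2).

(b) Proposition 3.4(b) gives $H_n\cap\Omega_n\subset H_{n+1}$, which settles the case $n=0$. For $n\ge1$, we also apply Proposition 3.5 with $i=nJ$ on the complement of $H_n$. By Lemma 2.1, its hypothesis on $(Y,O)$ fails with probability $O(\varepsilon^4)$. $\square$

*Proof of Theorem 1.2(1).* Take the clock of Proposition 2.2(a). Enlarging the probability space, choose $O_0$ so that $X_0=x_0+O_0$ with probability at least $1-\varepsilon^2$. Then $p_0\le\varepsilon^2$. The recursion of Proposition 3.6(b) gives $p_1\le\varepsilon^{1+\eta/2}$, and it preserves this bound for as long as the cycles are admissible.

Suppose that the flux is synchronous and the clock admissible on all cycles before $k$. Proposition 3.6(a) shows that the flux is synchronous on cycle $k$. Proposition 3.2 then shows that cycle $k$ is admissible. By induction, every cycle is admissible.

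Set $t_k=\Psi(k)$. By (A1), $\alpha\Delta F(t_k)=\Delta\Phi(t_k)\ge\alpha-\sqrt\varepsilon$. By (3.3), $t_{k+1}-t_k=T_*+O(\sqrt\varepsilon)$. $\square$

### 3.5. A periodic solution with blowups

*Proof of Theorem 1.2(2).* We define a set-valued map on periodic fluxes, find a fixed point, and return to the original time. Take $x_0=x^\circ$, so that all cycles have length one.

(i) Let $\mathcal G$ be the set of positive measures $dG$ on $\mathbb R/\mathbb Z$ that satisfy (S1)–(S3). It is nonempty and convex. It is also weakly compact, because (S1) is an upper bound on an open set and (S2) is a lower bound on a closed set.

For $dG\in\mathcal G$, the mass $P$ of one period satisfies $\alpha P<1$. So

$$A(\sigma)=\sup_{s\le\sigma}\big(s-\alpha G(s)\big)$$

is finite, nondecreasing and $1$-Lipschitz, with $A(\sigma+1)=A(\sigma)+1-\alpha P$. It defines a clock $\Psi_G$ by $d\Psi_G=dA/(\mu-\{\sigma\})$. This clock has periodic increments, and by Proposition 3.2 it is admissible on every cycle.

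Since $G$ is monotone, the supremum can be approximated on a finite grid of continuity points. Hence weak convergence of $dG$ implies locally uniform convergence of $\Psi_G$ and of the increments of $E$.

(ii) Let $\mathcal I(G)$ be the set of laws $\pi\in\mathcal P$ that are invariant under one cycle of (2.1) with clock $\Psi_G$. By Lemmas 2.1 and A.1, the one-cycle map is an affine self-map of $\mathcal P$, jointly continuous in $(G,\pi)$. So $\mathcal I(G)$ is convex, has closed graph, and is nonempty, since it contains the limit points of the Cesàro means of any orbit.

For $\pi\in\mathcal I(G)$, the mean spike measure $\Gamma(G,\pi)$ is $1$-periodic and affine in $\pi$. By Lemma A.1, it has no atoms and depends continuously on $(G,\pi)$. Proposition 3.6(b) gives

$$\limsup_{n\to\infty}p_n\le2\varepsilon^{1+3\eta/4}<\varepsilon^{1+\eta/2}.$$

By Proposition 3.6(a), $\Gamma(G,\pi)$ is synchronous on all late cycles. Being periodic, it belongs to $\mathcal G$.

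Thus $dG\mapsto\{\Gamma(G,\pi):\pi\in\mathcal I(G)\}$ maps the compact convex set $\mathcal G$ into itself, with nonempty convex values and closed graph. By the Kakutani–Fan–Glicksberg theorem, such a map has a fixed point $dG=\Gamma(G,\pi)$.

(iii) For this fixed point, $G$ is continuous. Choose $\sigma_0>c_0$ such that $\Psi_G(\sigma)>\Psi_G(\sigma_0)$ for all $\sigma>\sigma_0$. Then $A(\sigma_0)=\sigma_0-\alpha G(\sigma_0)$. So for $\sigma\ge\sigma_0$, the supremum defining $A$ may be restricted to $[\sigma_0,\sigma]$.

Restart the process at $\sigma_0$, translating $\sigma$ by an integer. Proposition 2.2(b) yields a physical solution. Its law and $dF$ have period $T=\Psi_G(c_1)-\Psi_G(c_0)$. The estimates on the jump and on $T$ follow from (A1) and (3.3). $\square$

## 4. Periodic solutions without blowups

This section proves Theorem 1.3, so $a>0$ and $\mu>1/2$ are now fixed. We first locate the neutral modes of the stationary state under a large mean input $\beta$. We then construct the response to a periodic input and solve the self-consistency equation by a Lyapunov–Schmidt reduction. The auxiliary symbols of Section 3 are no longer in use.

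Under the input $\beta$, the test neuron moves at speed $\beta+O(1)$. We therefore write frequencies as $\omega=\beta\xi$, so that $\xi$ is asymptotically the frequency in its clock.

### 4.1. Neutral modes for a fast clock

Let $b(x)=\beta+\mu-x$, and let $\tau$ be the hitting time of $1$ for the diffusion with generator $\mathcal L=a\partial_x^2+b\,\partial_x$. Under the constant input $\beta$, denote the stationary density by $p_*$ and the firing rate by $f_*=1/\mathbb E_0[\tau]$. This state solves (1.3) for the coupling $\alpha(\beta)=\beta/f_*$. Siegert's formula for the mean hitting time [21] gives

$$\alpha(\beta)=\beta\int_0^\infty\frac{e^s-1}{s}\,e^{-(\beta+\mu)s-as^2/2}\,ds=1-\frac{\mu-1/2}{\beta}+O(\beta^{-2}).\tag{4.1}$$

For $\lambda=i\beta\xi$, let $u(x)=\mathbb E_x[e^{-\lambda\tau}]$, so that $\mathcal Lu=\lambda u$ and $u(1)=1$. Define

$$\chi(\lambda)=\frac{\beta}{1+\lambda}\,\frac{u'(1)-u'(0)}{1-u(0)},\qquad Z=(1+\lambda)u-\beta u'.$$

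The function $\chi$ is the normalized linear response of the firing rate, familiar from [3]. It satisfies

$$1-\chi(\lambda)=\frac{Z(1)-Z(0)}{(1+\lambda)(1-u(0))}.\tag{4.2}$$

Set $s_*=\big((\mu-\frac12)/a^3\big)^{1/4}$.

**Proposition 4.1.** *For $\beta$ large and $\xi\ge\frac12s_*\beta^{1/4}$, we have $|u(0)|<1$, $Z(0)\ne0$, and $Z(1)/Z(0)=e^{\Lambda}$, where $\Lambda$ is continuous in $(\beta,\xi)$. Moreover:*

*(a) For $\xi=s\beta^{1/4}$, uniformly in $s\in[s_*/2,2s_*]$ as $\beta\to\infty$,*

$$\operatorname{Im}\Lambda=\xi+o(1),\qquad\sqrt\beta\,\operatorname{Re}\Lambda=a\big(s^2-s_*^4/s^2\big)+o(1).$$

*(b) $\operatorname{Re}\Lambda>0$ for all $\xi\ge\frac32s_*\beta^{1/4}$.*

*Proof.* Let $S=\sqrt{b^2+4a\lambda}$ and $\psi=(S-b)/(2a)$. Then $a\psi^2+b\psi=\lambda$ and $\psi'=\psi/S$. By Lemma B.1, on $[0,1]$ we have $u'/u=\psi+g$, with

$$|g|\le C\min\big(\beta^{-1},\,|\psi|\beta^{-2}\big).$$

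In the range of (a), expanding the square root gives

$$\psi=i\xi+a\xi^2/\beta+O(\beta^{-3/4})\qquad\text{on }[0,1].\tag{4.3}$$

Both $\operatorname{Re}\psi$ and $\operatorname{Im}\psi$ increase with $\xi$. Hence $\operatorname{Re}\psi\ge c\beta^{-1/2}$ and $|\psi|\ge c\beta^{1/4}$ for all $\xi\ge\frac12s_*\beta^{1/4}$. In particular, $|u(0)|<1$.

With $w=1/(a\psi)$, we have

$$\frac Zu=1+a\psi^2+(\mu-x)\psi-\beta g=a\psi^2\Big(1+(\mu-x)w+aw^2+O(\beta^{-1})\Big).$$

So $Z$ does not vanish on $[0,1]$. Since $\psi'/\psi=O(\beta^{-1})$, we may replace $w$ by its value at $x=1$. Taking logarithms and subtracting the values at $1$ and $0$ gives

$$\Lambda=\int_0^1\psi\,dx-w+\big(\mu-\tfrac12\big)w^2+O\big(|w|^3+\beta^{-1}\big).\tag{4.4}$$

Because $\lambda$ is imaginary, $b\operatorname{Re}\psi=-a\operatorname{Re}\psi^2\le a|\psi|^2$. Thus $\operatorname{Re}w=O(\beta^{-1})$. Inserting (4.3) in (4.4) proves (a).

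For (b), (4.4) gives

$$\operatorname{Re}\Lambda\ge\int_0^1\operatorname{Re}\psi\,dx-\big(\mu-\tfrac12\big)|w|^2-C|w|^3-C/\beta.$$

The right side increases with $\xi$. By (4.3), it is positive at $\xi=\frac32s_*\beta^{1/4}$. $\square$

### 4.2. Response to a periodic input

For a Banach space $U$, let $\mathcal W(U)$ be the space of $2\pi$-periodic functions $h=\sum_jh_je^{ij\theta}$ with $\sum_j(1+|j|)^2\|h_j\|_U<\infty$. It is a Banach module over the algebra $\mathcal W=\mathcal W(\mathbb C)$.

**Proposition 4.2.** *Let $(\beta,\xi)$ range over a compact subset of the region of Proposition 4.1, and put $\omega=\beta\xi$. Let $\varphi\in\mathcal W$ be real, small and of mean zero. Replace $\alpha f(t)$ by $\beta+\varphi(\omega t)$ in (1.3). The resulting linear equation has a periodic classical solution with a positive firing rate $\sum_jf_je^{ij\omega t}$.*

*This rate is a convergent power series in $\varphi$, with coefficients that are norm-continuous in $(\beta,\xi)$. In $\mathcal W$, it satisfies*

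$$f=f_*+\frac{f_*}\beta\sum_{j\ne0}\chi(ij\omega)\varphi_je^{ij\theta}+O(\|\varphi\|^2).\tag{4.5}$$

*Moreover, $\chi(ij\omega)\to0$ uniformly as $|j|\to\infty$.*

*Proof.* We bound the resolvent with absorption, solve the equation mode by mode, and compute the linear term.

(i) Let $\mathcal Ap=ap''-(bp)'$, with $p(1)=0$. We measure $p$ through $\phi=e^{b^2/4a}p$, using the spaces

$$H=L^2(-\infty,1),\qquad V=\{\phi\in H_0^1(-\infty,1):x\phi\in H\}.$$

These spaces do not depend on $\beta$. In this variable, $-\mathcal A$ has the quadratic form

$$a\int\Big|\phi'-\frac{b\phi}{2a}\Big|^2=\int a|\phi'|^2+\Big(\frac{b^2}{4a}-\frac12\Big)|\phi|^2.$$

The form vanishes on $V$ only at zero, and $V$ embeds compactly in $H$. So the form is coercive on $V$. Also, $\delta_0\in V^*$, and $p\mapsto p'$ is bounded from $V$ to $H$.

For $\lambda\in i\mathbb R$, the resolvent $\mathcal R_\lambda=(\lambda-\mathcal A)^{-1}$ is therefore uniformly bounded from $V^*$ to $V$. Its norms from $V^*$ to $H$ and from $H$ to $V$ are $O(|\lambda|^{-1/2})$. By the resolvent identity, $\mathcal R_{ij\omega}:V^*\to V$ is norm-continuous in $(\beta,\xi)$, uniformly in $j$.

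(ii) Put $h=-\varphi\,\partial_xp$, and note that $\int h_j\,dx=0$. The equation reads

$$p_j=\mathcal R_{ij\omega}(f_j\delta_0+h_j).$$

Integrating it against $u$, with $\lambda=ij\omega$, gives $-ap_j'(1)=f_ju(0)+\int uh_j$. For $j\ne0$, the flux condition is thus

$$f_j=\frac{\int uh_j\,dx}{1-u(0)}.\tag{4.6}$$

Integrating the equation against $1$ then gives $\int p_j=0$. For $j=0$, the flux condition is automatic. The normalization $\int p_0=1$ determines $f_0$, because $\int\mathcal R_0\delta_0=\mathbb E_0[\tau]>0$.

We have $|u|\le1$. By Lemma B.1, $u(x)\to0$ for each $x<1$ as $|\lambda|\to\infty$, locally uniformly in $\beta$. So the functional (4.6) tends to zero in norm as $|j|\to\infty$. The same lemma gives $\chi(\lambda)=O(|\lambda|^{-1/2})$.

The problem now has the form

$$(p,f)=(p_*,f_*)+\mathcal S(-\varphi\,\partial_xp),$$

where $\mathcal S:\mathcal W(H)\to\mathcal W(V\times\mathbb C)$ is bounded and norm-continuous in $(\beta,\xi)$. A Neumann series solves it for small $\varphi$. The solution is $C^2$ in time with values in $V$, and the equation gives $C^2$ regularity in $x$ on each side of $0$.

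The rate $f$ is uniformly close to $f_*$, hence positive. Apply Duhamel's formula for the absorbed evolution from a time tending to $-\infty$. The initial term vanishes in $L^1$, because absorption is certain. The source $f\delta_0$ is positive, so $p\ge0$.

(iii) To first order, $h_j=-\varphi_jp_*'$, so that $\int uh_j=\varphi_j\int u'p_*$. Differentiating $\mathcal Lu=\lambda u$ gives $\mathcal Lu'=(1+\lambda)u'$. Testing the stationary equation against $u'$ then gives

$$(1+\lambda)\int u'p_*\,dx=f_*\big(u'(1)-u'(0)\big).$$

Together with (4.6), this is (4.5). $\square$

### 4.3. Self-consistent oscillations

*Proof of Theorem 1.3.* Fix $\nu\in(0,1/2)$, and set $\beta_n=(2\pi n/s_*)^4$. For $n$ large, consider the rectangle

$$\mathcal Q_n=\big\{(\beta,\xi):\ |\beta/\beta_n-1|\le\nu,\ |\xi-2\pi n|\le1\big\}.$$

The solution of Proposition 4.2 solves (1.3), with $\alpha=\beta/f_0$, as soon as

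$$\varphi=\beta\,(f/f_0-1).\tag{4.7}$$

Both sides have mean zero. We seek $\varphi=2\kappa\cos\theta+\varphi^\perp$, where $\kappa>0$ is small and $\varphi^\perp$ contains only the modes $|j|\ge2$.

(i) On $\mathcal Q_n$, we have $j\xi\ge\frac32s_*\beta^{1/4}$ for all $j\ge2$. By Proposition 4.1(b) and (4.2), $\chi(ij\omega)\ne1$ for $|j|\ge2$. Since $\chi(ij\omega)\to0$, the multipliers $1-\chi(ij\omega)$ are bounded away from zero, uniformly on $\mathcal Q_n$ and in $|j|\ge2$.

By (4.5) and the contraction principle, the modes $|j|\ge2$ of (4.7) have a real solution $\varphi^\perp=O(\kappa^2)$. It is continuous on $\mathcal Q_n$.

(ii) After division by $\kappa$, the mode $j=1$ of (4.7) reads

$$1-\chi(i\omega)+O(\kappa)=0.$$

The mode $j=-1$ is its complex conjugate. On $\mathcal Q_n$ we have $|\Lambda-2\pi in|<2$. By (4.2), $1-\chi(i\omega)$ is therefore the product of $\Lambda-2\pi in$ and a continuous function without zeros. The equation becomes

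$$\Lambda(\beta,\xi)-2\pi in+O(\kappa)=0,\tag{4.8}$$

with a left side that is continuous on $\mathcal Q_n$.

By Proposition 4.1(a), $\operatorname{Re}\Lambda$ is positive on the side $\beta=(1-\nu)\beta_n$ and negative on the side $\beta=(1+\nu)\beta_n$. Likewise, $\operatorname{Im}\Lambda-2\pi n$ has opposite signs on the sides $\xi=2\pi n\pm1$. These signs persist for small $\kappa$. The Poincaré–Miranda theorem then gives a solution of (4.8) in $\mathcal Q_n$.

(iii) The resulting firing rate has a nonzero first harmonic, so its minimal period is $2\pi/\omega$. For $\kappa$ small enough, depending on $n$, (4.1) and (4.5) give

$$\alpha=1-\frac{\mu-1/2}{\beta}+O(\beta^{-2})\in(0,1).$$

The integral of $f$ over a period is $2\pi/(\alpha\xi)\sim1/n$. Finally, let $\nu$ tend to zero slowly as $n\to\infty$. Then

$$\beta\sim\beta_n=\frac{a^3(2\pi n)^4}{\mu-1/2},$$

which gives the stated asymptotics of $1-\alpha_n$. $\square$

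## Appendix A

The following lemma provides the continuity used in Section 3.5.

**Lemma A.1.** *Consider (2.1) with a clock $\Psi_G$, $dG\in\mathcal G$, and an initial law $\pi\in\mathcal P$. For each $\sigma\ge c_1$, a spike at $\sigma$ has probability zero. The law of $Y_\sigma$ and the mean $\mathbb E[N_\sigma]$ are continuous in $(G,\pi)$.*

*Proof.* Let $\rho$ be $c_0$ or one of the successive spike times, and suppose that $\rho<\sigma$. For the next spike to occur at $\sigma$, the trajectory without resets issued from $(\rho,Y_\rho)$ must equal $1$ at $\sigma$.

If $\Psi_G(\rho)<\Psi_G(\sigma)$, the value of this trajectory is conditionally a nondegenerate Gaussian variable. Otherwise $\sigma-\rho<1$, because $\Psi_G$ increases over each period. In that case $\rho$ is a spike time, and the value is $\sigma-\rho<1$. This proves the first claim.

Next, almost surely, the trajectory continued without reset exceeds $1$ immediately after each spike time. Indeed, if the clock is constant just after that time, the trajectory rises at unit speed. If not, the Brownian increment takes positive values immediately, while the drift is positive and $dE\ge0$.

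Now let the clocks, the inputs and the starting points converge, with the same Brownian path. Between spikes, the solution depends continuously on these data. By the crossing property and induction, each spike time converges. So $(Y_\sigma,N_\sigma)$ converges whenever $\sigma$ is not a spike time of the limit, which holds almost surely.

Skorokhod's representation theorem handles weakly converging initial laws. Lemma 2.1 gives the uniform integrability of $N_\sigma$. $\square$

## Appendix B

The following estimate, of Liouville–Green type, is uniform in the frequency. The notation is that of Section 4.1.

**Lemma B.1.** *For $\beta$ large and $\lambda\in i\mathbb R\setminus\{0\}$, we have $u'/u=\psi+g$ on $(-\infty,1]$, with*

$$\frac{|\lambda|}{|S|}\le|\psi|\le\frac{2|\lambda|}{|S|},\qquad\sup|g|\le\frac{C|\lambda|}{|S(1)|^3}\le\frac{C'}\beta.$$

*In particular, $u$ and its derivatives grow at most exponentially as $x\to-\infty$.*

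*Proof.* We have

$$|S|\ge b\ge\beta/2,\qquad|S|^2\ge4a|\lambda|,\qquad\operatorname{Re}S\ge\frac{|S|}{\sqrt2}\ge\frac{|S(1)|}{\sqrt2}.$$

The bounds on $\psi$ follow from $\psi=2\lambda/(b+S)$.

The function $\tilde u(x)=\exp\int_1^x(\psi+g)$ solves $\mathcal L\tilde u=\lambda\tilde u$ if $ag'+Sg=-a(\psi/S+g^2)$. It is therefore enough to solve

$$g(x)=-\int_{-\infty}^x\exp\Big(-\frac1a\int_y^xS\Big)\Big(\frac{\psi}{S}+g^2\Big)(y)\,dy.$$

The kernel has mass at most $\sqrt2\,a/|S(1)|$, and $|\psi/S|\le2|\lambda|/|S(1)|^2$. For $\beta$ large, the right side is thus a contraction of the ball of radius $6a|\lambda|/|S(1)|^3$ in the space of bounded continuous functions.

Since $\psi+g$ is bounded, $\tilde u$ grows at most exponentially. Evaluate $e^{-\lambda t}\tilde u$ along the Ornstein–Uhlenbeck process with generator $\mathcal L$, stopped at $\tau$. This gives a martingale that is bounded in $L^2$. Optional stopping yields $\tilde u(x)=\mathbb E_x[e^{-\lambda\tau}]=u(x)$. $\square$
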